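# Optimal thermodynamic bounds for continuous feedback control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller that continuously measures a system can use the outcomes to draw entropy out of the environment. We determine how fast this can be done with a noisy detector of finite bandwidth, as described by the Quantum Fokker-Planck Master Equation. Let the observable have extreme eigenvalues $\pm1$, and let $\lambda$ be the measurement strength and $\gamma$ the bandwidth. The supremum of the rate over all feedback protocols and all finite-dimensional quantum systems is $(1/\gamma+\chi/2\lambda)^{-1}$. The coefficient $\chi$ solves a convex minimization problem and grows with $\lambda/\gamma$ from $1$ to a limit between $2.71$ and $2.78$. We also determine the largest possible growth rate of every exponential moment of the entropy flow, and show that exceeding the optimal rate is exponentially unlikely. Classical two-level systems approach these optimal rates. In addition, we obtain a closed-form second law that strengthens the measurement-entropy bound, holds for quantum systems, and has a counterpart for general linear filters.

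## I. Introduction

The second law of thermodynamics forbids a device to convert heat from a single reservoir steadily into work. In small systems it follows from the fluctuation theorem (FT) $\langle e^{-\sigma}\rangle=1$ for the stochastic entropy production $\sigma$ [2]. Measurement and feedback invalidate both statements. They are restored by an information term, such as the transfer entropy [3], a coarse-grained entropy [4], or the information flow [5,6].

Real detectors add noise and respond with a delay. The Quantum Fokker-Planck Master Equation (QFPME) [7] describes both effects for arbitrary nonlinear feedback. Prech, Aschwanden, and Potts [1] developed its thermodynamics. For classical systems they derived an FT and the second law $\langle\sigma\rangle\ge-\langle\sigma_{\rm m}\rangle$, where $\sigma_{\rm m}$ is called the measurement entropy. As they point out, this bound is loose for strong measurements. Their quantum second law contains a coarse-grained version of $\sigma_{\rm m}$, which they evaluate by sampling trajectories.

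Other recent results include information-flow FTs for a Brownian particle with a filtered detector [8], cooling bounds for Gaussian quantum systems [9], a second law for hybrid classical-quantum dynamics [10], and uncertainty relations under quantum feedback [11]. The information terms in these relations depend on the protocol. Optimal protocols are known for Langevin systems when the controller may process the whole measurement record [12]. To our knowledge, the best performance allowed by a detector of given strength and bandwidth has not been determined.

Here we solve this problem for the QFPME, both for the average entropy flow and for its exponential moments. In each case we prove a bound for all quantum protocols and construct protocols that come arbitrarily close to it. These bounds therefore cannot be improved without further information about the protocol.

Section II fixes the setting. Section III treats the second law and Sec. IV the FTs. Section V concludes, and the appendices contain the proofs.

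## II. Quantum Fokker-Planck Master Equation

An observable $\hat A$ of a $d$-level system is measured with strength $\lambda$. The signal passes through a low-pass filter of bandwidth $\gamma$, whose output $D$ controls the system. The joint state obeys [7]

$$\partial_t\hat\rho_t(D)=\mathcal L_t(D)\hat\rho_t(D)+\mathcal M\hat\rho_t(D),\tag{1}$$

$$\mathcal M\hat\rho=\lambda\mathcal D[\hat A]\hat\rho-\frac\gamma2\partial_D\{\hat A-D,\hat\rho\}+\gamma\nu\,\partial_D^2\hat\rho,\qquad \nu:=\frac{\gamma}{8\lambda},\tag{2}$$

where $\mathcal D[\hat O]\hat\rho=\hat O\hat\rho\hat O^\dagger-\{\hat O^\dagger\hat O,\hat\rho\}/2$. We take the extreme eigenvalues of $\hat A$ to be $\pm1$. For a spectrum of width $2\Delta$, shifting and rescaling $\hat A$ and $D$ replaces $\lambda$ by $\lambda\Delta^2$.

As in Ref. [1], the Liouvillian obeys local detailed balance. Its finitely many jump operators form pairs $(k,k')$ with $\sigma_{k'}=-\sigma_k$:

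$$\mathcal L_t(D)\hat\rho=-i[\hat H,\hat\rho]+\sum_k\mathcal D[\hat L_k]\hat\rho,\qquad \hat L_{k'}=e^{-\sigma_k/2}\hat L_k^\dagger.\tag{3}$$

A *protocol* is a choice of $\hat H$, $\hat L_k$, and $\sigma_k$ as measurable functions of $D$ and piecewise continuous functions of $t$, together with an initial state. We require $\hat L_k$ and $\sigma_k$ to be bounded and $\hat H$ to be locally bounded. The distribution $P_t(D)=\mathrm{Tr}\,\hat\rho_t(D)$ must initially satisfy $P_0(D)\le K_0e^{-\alpha D^2}$ for some $K_0,\alpha>0$. Steady states are understood to satisfy the same condition.

The entropy $\sigma_{\rm e}$ given to the environment up to time $\tau$ is the sum of $\sigma_k$ over all jumps. It differs from $\sigma$ by a boundary term whose average is at most $\ln d$ in magnitude. We define the rate of entropy reduction as

$$R:=\limsup_{\tau\to\infty}\frac{-\langle\sigma_{\rm e}\rangle}{\tau}.\tag{4}$$

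In a steady state with one reservoir, $k_{\rm B}TR$ equals the heat current $J$ into the system.

Finally, let $p_a(D)=\langle a|\hat\rho(D)|a\rangle$ be the populations in an eigenbasis of $\hat A$, where $a$ also denotes the eigenvalue. With a prime for $\partial_D$, their Fisher information is

$$F[p]:=\sum_a\int dD\,\frac{(p_a')^2}{p_a}.\tag{5}$$

## III. The second law of thermodynamics

### A. The second law for the QFPME

Let $S_t=-\int dD\,\mathrm{Tr}\{\hat\rho_t\ln\hat\rho_t\}$ be the joint entropy. Every protocol satisfies (App. B)

$$\langle\sigma_{\rm e}\rangle+S_\tau-S_0\ \ge\ -\gamma\int_0^\tau dt\,\big(1-\nu F[p_t]\big).\tag{6}$$

The filter compresses the distribution of $D$ at rate $\gamma$, while the noise spreads it at rate $\gamma\nu F$. Coherences can only add entropy and do not appear.

In a steady state, let $V$ be the variance of $\hat A$ and $x$ the covariance of $\hat A$ and $D$. Equation (6) then implies

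$$R\le\frac{\gamma\,\mathcal I}{\gamma+\mathcal I},\qquad \mathcal I:=8\lambda x\Big(1-\frac xV\Big),\tag{7}$$

with $\mathcal I=0$ if $V=0$. The measurement-entropy rate of Ref. [1] is $\dot\sigma_{\rm m}=8\lambda[\langle(D-\hat A)^2\rangle-\nu]$, which equals $8\lambda(V-x)$ in a steady state. Since $\mathcal I\le\dot\sigma_{\rm m}$ and $\mathcal I\le2\lambda V$, we obtain

$$R\le\frac{\gamma\,\dot\sigma_{\rm m}}{\gamma+\dot\sigma_{\rm m}},\qquad R\le\Big(\frac1\gamma+\frac1{2\lambda V}\Big)^{-1}.\tag{8}$$

The first inequality is strictly stronger than $R\le\dot\sigma_{\rm m}$ whenever $\dot\sigma_{\rm m}\neq0$. Both hold for quantum systems, with no coarse graining or quasi-probabilities.

### B. The optimal second law

Consider two-level distributions $p_\pm(D)$, with $P=p_++p_-$, that obey

$$p_+-p_-=DP+\nu P'.\tag{9}$$

This constraint says that the total probability current in $D$ vanishes. Let $F_*$ be the infimum of the convex functional $F[p]$ under this linear constraint. Our first main result, proved in App. C, is that for every $d\ge2$ and every $\hat A$,

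$$\boxed{\,C:=\sup_{\rm protocols}R=\gamma\,(1-\nu F_*).\,}\tag{10}$$

This rate can be written as

$$\frac1C=\frac1\gamma+\frac{\chi}{2\lambda}.\tag{11}$$

The coefficient $\chi$ is a nondecreasing function of $\lambda/\gamma$. It tends to $1$ as $\lambda/\gamma\to0$. As $\lambda/\gamma\to\infty$, it tends to the lowest eigenvalue $\chi_\infty$ of

$$-\psi''+\frac{\psi}{4(1-D^2)}=\chi_\infty\psi,\qquad\psi(\pm1)=0,\tag{12}$$

which satisfies $2.71<\chi_\infty<2.78$.

The supremum is approached with the two extreme eigenstates of $\hat A$ alone. Their splitting is varied with $D$ so that a rapidly equilibrating reservoir maintains a nearly optimal distribution $p$. Hence neither coherence, additional levels, nor explicit time dependence can increase $C$.

The first law of Ref. [1] turns Eq. (10) into a bound on the steady-state power $-\mathcal P$ extracted with one reservoir:

$$-\mathcal P\le k_{\rm B}TC+\dot E_{\rm M},$$

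where $\dot E_{\rm M}$ is the energy flow supplied by the measurement. The protocols above approach equality with $\dot E_{\rm M}=0$.

### C. Comparison with other approaches

For a classical steady state, $\gamma(1-\nu F)$ equals the information flow, or learning rate. In that case Eq. (6) is the known bound of Refs. [5,6,8]. Its quantum form is related to the Holevo-information bound of Ref. [9] and uses the same joint entropy as Ref. [10]. The compression term is analogous to entropy pumping [13]. A similar balance between Fisher information and contraction appears for the controlled variable in Ref. [14], where it is also combined with the Cramér–Rao inequality. What we add are the closed forms (7) and (8) and, above all, the exact optimum (10).

The classical transfer-entropy rate is $2\lambda$ times the mean variance of $\hat A$ conditioned on the record [15]. The protocol-independent bound it gives is $R\le2\lambda$. This exceeds $C$ by the factor $\chi+2\lambda/\gamma$, which diverges for strong measurements.

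### D. General linear filters

Reference [1] leaves the extension to other filters open. Let a vector $\mathbf D$ obey $\dot{\mathbf D}=-\Omega\mathbf D+\mathbf b\,z(t)$, where $z$ is the raw signal [16]. We assume that $\Omega$ is stable and the pair $(\Omega,\mathbf b)$ is controllable. For any feedback based on $\mathbf D$, a steady state with finite entropy and second moments satisfies (App. B)

$$R\le\Big(\frac1{\mathrm{Tr}\,\Omega}+\frac1{2\lambda V}\Big)^{-1}.\tag{13}$$

The total decay rate of the filter modes thus takes the place of $\gamma$.

### E. Example 1: two-level system under bang-bang control

In the first example of Ref. [1], a two-level system couples at rate $\kappa$ to a reservoir with occupation $n_{\rm B}$. Its levels are exchanged whenever $D$ changes sign. For $\lambda\gg\gamma\gg\kappa$, the fast-detector formula of that work gives $\dot\sigma_{\rm m}\simeq16\lambda\kappa n_{\rm B}/\gamma$. This diverges with $\lambda$, although the power saturates. The bounds (8) remain below $\gamma$.

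For weak measurements, a smooth protocol is nearly optimal. Holding the polarization $(p_+-p_-)/P$ close to $\tanh(4\lambda D/\gamma)$ gives rates approaching $2\lambda[1-\tanh(2\lambda/\gamma)]$. Together with $\chi\ge1$, this shows that $C=2\lambda-4\lambda^2/\gamma+O(\lambda^3/\gamma^2)$.

### F. Example 2: measurement-driven engine

The quantum engine of Ref. [1] has splitting $\omega$, observable $\hat A=\hat\sigma_x$, and rotating-frame Hamiltonian $gD\hat\sigma_y$. Its steady state has $\langle\hat\sigma_x\rangle=0$ and power $\mathcal P=-g\omega\langle D\hat\sigma_x\rangle$. Thus $V=1$, and Eq. (7) becomes

$$J\le k_{\rm B}T\,\frac{8\lambda\gamma\,x(1-x)}{\gamma+8\lambda x(1-x)},\qquad x=-\frac{\mathcal P}{g\omega}.\tag{14}$$

This second law involves only the heat current and the power. In particular, the engine can cool its reservoir only if $0<-\mathcal P<g\omega$.

## IV. Fluctuation theorems

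Under feedback, $\langle e^{-\sigma_{\rm e}}\rangle$ can grow exponentially with time. We define the largest growth rate of each exponential moment as

$$\Lambda(s):=\sup_{\rm protocols}\ \limsup_{\tau\to\infty}\frac1\tau\ln\langle e^{-s\sigma_{\rm e}}\rangle.\tag{15}$$

Our second main result, proved in App. D, determines $\Lambda(s)$ for all real $s$. Trivially $\Lambda(0)=0$, and we find $\Lambda(s)=\infty$ outside $[0,1]$.

### A. The optimal bound

For $0<s<1$ and every $d\ge2$,

$$\boxed{\,\Lambda(s)=\gamma\sup_pG_s[p],\,}\tag{16}$$

$$G_s[p]:=s-s(1-s)\nu F[p]-\int dD\,\frac{[p_+-p_--DP-(1-2s)\nu P']^2}{4\nu P}.\tag{17}$$

The supremum runs over two-level distributions with finite $F$ and $\langle D^2\rangle$. Classical two-level protocols again approach it. Equation (16) implies the closed-form bound

$$\frac{s}{\Lambda(s)}\ge\frac1\gamma+\frac{1-s}{2\lambda}.\tag{18}$$

### B. The integral fluctuation theorem

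For the moment that enters the integral FT, the optimization can be carried out explicitly:

$$\Lambda(1)=\gamma(1-\mu),\qquad \mathrm W_\mu\big(-\sqrt{8\lambda/\gamma}\,\big)=0.\tag{19}$$

Here $\mathrm W_\mu$ is the parabolic cylinder function usually written $D_\mu$, and $\mu\in(0,1)$ is the smallest positive solution. The optimal polarization is $\mathrm{sgn}\,D$, which is of bang-bang type. In the first example of Ref. [1] one has $\sigma=\sigma_{\rm e}$, so Eq. (19) limits how fast the violation of the standard FT can grow there.

### C. Probability of exceeding the optimal rate

The bound (16) also holds at finite times. For $0<s<1$ and $\epsilon>0$,

$$\langle e^{-s\sigma_{\rm e}}\rangle\le K\,e^{[\Lambda(s)+\epsilon]\tau},\tag{20}$$

where $K$ is independent of $\tau$ and depends on the protocol only through $d$, $K_0$, and $\alpha$. Moreover, $\Lambda(s)/s\to C$ as $s\to0^+$. For any $R_0>C$, Markov's inequality with sufficiently small $s$ and $\epsilon$ therefore gives

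$$\mathrm{Prob}\,(-\sigma_{\rm e}\ge R_0\tau)\le Ke^{-c\tau},\tag{21}$$

with $c>0$ independent of the protocol. The rate $C$ thus limits individual long runs as well as averages.

## V. Discussion and conclusions

We have determined the optimal second law and the optimal exponential-moment bounds for feedback described by the QFPME. They depend only on the bandwidth, the measurement strength, and the spectral width of the observable. A strong measurement cannot compensate for a slow filter, since at most $k_{\rm B}T\gamma$ of heat per unit time can be drawn from a reservoir. Coherence does not raise these limits, although the measurement can supply energy of its own.

The optimal rates are suprema, approached as the reservoir becomes fast compared with the filter. For weaker coupling they remain valid bounds but need not be reachable. We have assumed a finite-dimensional system and a Lindblad description of the reservoirs, and we have not shown that Eq. (13) is attained for general filters. The optimum at fixed coupling strength, and the best filter at fixed $\mathrm{Tr}\,\Omega$, remain open.

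## Appendix A: Preliminaries

We set $\gamma=1$, except in App. B.3, and write $f_a(D)=a-D$.

### 1. Splitting the dynamics

For bounded $\hat H$, the Liouvillian is a bounded perturbation of $\mathcal M$. By the Trotter formula, the solution of Eq. (1) is the $L^1$ limit of alternating short feedback and measurement steps. For unbounded $\hat H$, we set it to zero for $|D|>n$ and let $n\to\infty$. This is legitimate because none of our bounds depends on $\hat H$, and the probability of reaching $|D|=n$ before time $\tau$ tends to zero.

Feedback steps leave $P(D)$ unchanged, so

$$\partial_t\langle D\rangle=\langle\hat A-D\rangle,\qquad\partial_t\langle D^2\rangle=2\big(\langle\hat AD\rangle-\langle D^2\rangle+\nu\big).\tag{A1}$$

In particular, $\langle D^2\rangle$ is bounded uniformly in time.

### 2. Path representation of the measurement

Let $\mathbb B$ be the measure of Brownian paths with diffusion constant $\nu$ and Lebesgue-distributed starting point. It is invariant under time reversal. The Girsanov density of a smooth drift $f$ is

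$$Z[f]=\exp\left[\frac1{2\nu}\int f\circ dD-\int\Big(\frac{f^2}{4\nu}+\frac{f'}2\Big)dt\right].\tag{A2}$$

Let $\bar Z[f]$ be its value on the reversed path, for which the Stratonovich integral changes sign. The mean of $Z[f]$ at fixed starting point is at most one. Hence so is the mean of $\bar Z[f]$ at fixed end point.

Equation (A2) gives

$$\sqrt{Z[f_a]Z[f_b]}=Z[(f_a+f_b)/2]\,e^{-(a-b)^2t/16\nu}.$$

These are exactly the drift and the dephasing that $\mathcal M$ applies to the matrix element $\rho_{ab}$. With $\hat Z=\sum_aZ[f_a]|a\rangle\langle a|$, we therefore have, for any test operator $\hat Y(D)$,

$$\int dD\,\mathrm{Tr}\{\hat Y\,e^{t\mathcal M}\hat\rho\}=\int d\mathbb B\,\mathrm{Tr}\{\hat Y(D_t)\hat Z^{1/2}\hat\rho(D_0)\hat Z^{1/2}\}.\tag{A3}$$

Thus $e^{t\mathcal M}$ is completely positive and trace preserving.

### 3. Fisher information

We use the standard representation

$$F[p]=\sup_{w_a\in C_c^\infty}\big[-\langle2w_a'+w_a^2\rangle_p\big].\tag{A4}$$

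It extends $F$ to all probability measures and shows that $F$ is convex and weakly lower semicontinuous. Integration by parts and the Cauchy–Schwarz inequality give the Cramér–Rao bound

$$1/F\le\mathrm{Var}(D-c\hat A)\quad\text{for all real }c.\tag{A5}$$

For two levels, writing $p_\pm=P(1\pm\sin\vartheta)/2$ with $|\vartheta|\le\pi/2$ yields

$$F=\int dD\,\big[(P')^2/P+P(\vartheta')^2\big].\tag{A6}$$

## Appendix B: The second law

### 1. Derivation of Eq. (6)

*Feedback step.* Fix $D$. Let $\varrho_i$ be the eigenvalues of $\hat\rho(D)$, and let $L_{k,ij}$ be matrix elements in its eigenbasis. The pairing in Eq. (3) implies $\sum_ke^{-\sigma_k}\hat L_k\hat L_k^\dagger=\sum_k\hat L_k^\dagger\hat L_k$, and hence

$$\sum_{k,i,j}|L_{k,ij}|^2\big(\varrho_j^{\,q}-e^{-\sigma_k}\varrho_i^{\,q}\big)=0\quad\text{for all }q>0.\tag{B1}$$

The contribution of this value of $D$ to $\partial_t(S+\langle\sigma_{\rm e}\rangle)$ is

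$$\sum_{k,i,j}|L_{k,ij}|^2\varrho_j\ln\frac{\varrho_j}{e^{-\sigma_k}\varrho_i}\ge\sum_{k,i,j}|L_{k,ij}|^2\big(\varrho_j-e^{-\sigma_k}\varrho_i\big)=0.$$

Singular states follow by continuity of the integrated inequality.

*Measurement step.* Let $\Pi$ remove the off-diagonal elements in the eigenbasis of $\hat A$. The difference $S[\Pi\hat\rho]-S[\hat\rho]$ is the relative entropy of $\hat\rho$ with respect to $\Pi\hat\rho$. Relative entropy cannot increase under a completely positive trace-preserving map [17], and $e^{t\mathcal M}$ commutes with $\Pi$. Therefore

$$S[e^{t\mathcal M}\hat\rho]-S[\hat\rho]\ge S[e^{t\mathcal M}\Pi\hat\rho]-S[\Pi\hat\rho].$$

The populations obey $\partial_tp_a=-(f_ap_a)'+\nu p_a''$. Integrating by parts shows that their entropy changes at the rate $-1+\nu F[p]$.

Summing over all steps proves Eq. (6) for the split dynamics. The inequality survives the limit of short steps. Indeed, $\langle\sigma_{\rm e}\rangle$ converges, $S$ is upper semicontinuous at bounded second moment, and $\int F\,dt$ is lower semicontinuous by Fatou's lemma.

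### 2. Derivation of Eqs. (7) and (8)

In a steady state, Eq. (A1) gives $\langle D\rangle=\langle\hat A\rangle$ and $\mathrm{Var}\,D=\nu+x$. Choosing $c=x/V$ in Eq. (A5) yields

$$1/F\le\nu+x(1-x/V)=\nu(1+\mathcal I).$$

Inserting this into $R\le1-\nu F$ gives Eq. (7) and shows that $\mathcal I>-1$. Equation (8) follows because $\mathcal I/(1+\mathcal I)$ is increasing in $\mathcal I$, and $x(1-x/V)$ is at most both $V-x$ and $V/4$.

### 3. Derivation of Eq. (13)

The measurement step still commutes with $\Pi$. Each population now has drift $-\Omega\mathbf D+\mathbf ba$ and diffusion matrix $\mathbf b\mathbf b^T/8\lambda$, and controllability makes it smooth at positive times. With $\gamma_\Omega=\mathrm{Tr}\,\Omega$, the argument of App. B.1 gives

$$R\le\gamma_\Omega-\frac{F_{\mathbf b}}{8\lambda},\qquad F_{\mathbf b}=\sum_a\int d\mathbf D\,\frac{(\mathbf b\cdot\nabla p_a)^2}{p_a}.$$

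Let $\Sigma$ be the covariance matrix of $\mathbf D$, and $\mathbf x$ the covariance of $\mathbf D$ with $\hat A$. Stationarity requires

$$\Omega\Sigma+\Sigma\Omega^T=\mathbf b\mathbf x^T+\mathbf x\mathbf b^T+\mathbf b\mathbf b^T/4\lambda.$$

Multiplying by $\Sigma^{-1}$ and taking the trace gives $\gamma_\Omega=\eta+\xi/8\lambda$, where $\xi=\mathbf b^T\Sigma^{-1}\mathbf b$ and $\eta=\mathbf b^T\Sigma^{-1}\mathbf x$. The Cramér–Rao bound for $\mathbf b^T\Sigma^{-1}\mathbf D-c\hat A$, with $c=\xi/2\gamma_\Omega$, reads

$$F_{\mathbf b}\ge\frac{\xi^2}{\xi-2c\eta+c^2V}=\frac{8\lambda\gamma_\Omega^2}{\gamma_\Omega+2\lambda V}.$$

This proves Eq. (13).

## Appendix C: The optimal second law

### 1. Upper bound

Replace the populations by $p_\pm=\sum_a\frac{1\pm a}2p_a$. This preserves $P$ and $\sum_aap_a$. By convexity and homogeneity, it does not increase $F$. Let $\bar p$ be the time average of $p_\pm$ over $[0,\tau]$. Since $S_\tau$ is bounded above, Eq. (6) and convexity give

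$$-\langle\sigma_{\rm e}\rangle/\tau\le1-\nu F[\bar p]+O(1/\tau).$$

Take a sequence of times along which the limit superior in Eq. (4) is reached. The second moments are bounded, so a subsequence of $\bar p$ converges weakly to some $p$. Lower semicontinuity gives $R\le1-\nu F[p]$.

For $\varphi\in C_c^\infty$, Eq. (1) implies $\langle\nu\varphi''+f_a\varphi'\rangle_{\bar p}=O(1/\tau)$. Hence $p_+-p_--DP-\nu P'$ is constant in the limit. It is integrable when $F[p]$ is finite, so it vanishes. Thus $p$ obeys Eq. (9), and $R\le1-\nu F_*$.

### 2. A family of protocols

Call $p_\pm$ *regular* if both functions are smooth, positive, and equal to a Gaussian function on each tail. Fix a regular $p$, a function $j\in C_c^\infty$, a bounded interval containing its support, and a constant $\kappa_0>\max|j'|$. Inside the interval, let the reservoir induce jumps into the state $a=\pm1$ at the rate

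$$\Gamma_a(D)=\frac{\kappa_0+aj'/2}{p_{-a}},\qquad\sigma_a=\ln\frac{\Gamma_a}{\Gamma_{-a}}.\tag{C1}$$

Outside the interval the reservoir is decoupled. The initial state is diagonal, with populations $p$. This is an admissible protocol, realized by a thermal reservoir and the level splitting $k_{\rm B}T\sigma_+(D)$.

Now consider an auxiliary process with the same jump rates and initial state, but with the drift of $D$ replaced by

$$\tilde f_a=(aj+\nu p_a')/p_a.$$

Its probability current in $D$ is $aj$, and the net flux of jumps into state $a$ is $aj'$. It is therefore stationary with distribution $p$. Its rate of entropy reduction is

$$\tilde R=-\int dD\,j'\left[\ln\frac{p_+}{p_-}+\ln\frac{\kappa_0+j'/2}{\kappa_0-j'/2}\right]=\sum_a\int dD\,aj\,\frac{p_a'}{p_a}-O(1/\kappa_0).\tag{C2}$$

### 3. Lower bound

Define $\mathcal J_a=f_ap_a-\nu p_a'$. Equation (9) states that $\mathcal J_-=-\mathcal J_+$. Suppose that $p$ is regular, obeys Eq. (9), and has compactly supported $\mathcal J_+$. The choice $j=\mathcal J_+$ gives $\tilde f_a=f_a$, so the auxiliary process is the actual one. Equation (C2) then becomes

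$$R=1-\nu F[p]-O(1/\kappa_0).$$

It remains to show that such distributions approach $F_*$. Any solution of Eq. (9) with finite $F$ is determined by $\vartheta\in H^1_{\rm loc}$ through $\nu P'=(\sin\vartheta-D)P$. Using Eq. (A6) and integrating by parts, we find

$$1-\nu F=\int dD\,P\,\vartheta'(\cos\vartheta-\nu\vartheta'),\qquad\mathcal J_+=\tfrac12P\cos\vartheta\,(\cos\vartheta-\nu\vartheta').\tag{C3}$$

Replace $\vartheta$ by $(1-\delta)\vartheta$ on $[-n,n]$, and continue it outside by solving $\nu\vartheta'=\cos\vartheta$. Then smooth it on a compact set, keeping $|\vartheta|<\pi/2$. Outside a compact set, both $\mathcal J_+$ and the integrand in Eq. (C3) vanish, and $p_a\propto e^{-(D-a)^2/2\nu}$. The new distribution is therefore of the required type.

For every $\vartheta$ we have $P(D)/P(0)\le e^{(|D|-D^2/2)/\nu}$. Dominated convergence then shows that the original value of $1-\nu F$ is recovered when we remove the smoothing, send $\delta\to0$, and finally send $n\to\infty$. This completes the proof of Eq. (10).

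### 4. Properties of $\chi$

Equation (11) amounts to $1/F_*(\nu)=\nu+1/4\chi$. Multiplying Eq. (9) by $D$ and integrating gives $\langle(D-a/2)^2\rangle=\nu+1/4$. Equation (A5) then yields $\chi\ge1$.

Let $N_\delta$ be a centered Gaussian of variance $\delta$. It satisfies

$$(DP)*N_\delta=D\,(P*N_\delta)+\delta\,(P*N_\delta)'.$$

Convolution with $N_\delta$ thus maps solutions of Eq. (9) at $\nu\ge0$ to solutions at $\nu+\delta$. Stam's inequality [18] states that this convolution takes a probability density of Fisher information $F_0$ to one of Fisher information at most $(1/F_0+\delta)^{-1}$. This expression is concave in $F_0$, so the same bound holds for the two-level $F$. Hence

$$1/F_*(\nu+\delta)\ge1/F_*(\nu)+\delta.$$

It follows that $\chi$ is nondecreasing in $\lambda/\gamma$ and at most $F_*(0)/4$.

At $\nu=0$, Eq. (9) forces $\sin\vartheta=D$ and confines $P$ to $[-1,1]$. With $P=\psi^2$, Eq. (A6) is four times the Rayleigh quotient of Eq. (12), so $F_*(0)=4\chi_\infty$. As $\nu\to0$, near-minimizers have bounded second moments, and their weak limits obey Eq. (9) with $\nu=0$. Lower semicontinuity then gives $\chi\to\chi_\infty$.

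The potential in Eq. (12) is at least $1/4$. This fact and the trial function $\cos(\pi D/2)$ give

$$2.71<\frac{\pi^2+1}4\le\chi_\infty\le\frac{\pi^2}4+\frac18\int_0^{2\pi}\frac{1-\cos y}{y}\,dy<2.78.$$

Finally, take $\sin\vartheta=\tanh(D/2\nu)$, so that $P\propto e^{-D^2/2\nu}\cosh^2(D/2\nu)$. With $r=1/4\nu=2\lambda/\gamma$, Eq. (C3) gives

$$1-\nu F=r\langle\cos^2\vartheta\rangle=\frac{2r}{1+e^{2r}}=r(1-\tanh r).$$

This is the rate quoted in Sec. III E, and it shows that $\chi\to1$ as $r\to0$.

## Appendix D: Fluctuation theorems

The generating function is $\langle e^{-s\sigma_{\rm e}}\rangle=\int dD\,\mathrm{Tr}\,\hat\rho^{(s)}_\tau(D)$. Here $\hat\rho^{(s)}$ solves Eq. (1) with each term $\hat L_k\hat\rho\hat L_k^\dagger$ multiplied by $e^{-s\sigma_k}$ [19]. For functions $u(D)$ and $w_a(D)$, define

$$U_a(D)=s+(1-2s)\nu u'+\nu u^2+f_au+s(1-s)\nu\,(2w_a'+w_a^2).\tag{D1}$$

For $0<s<1$, this is jointly convex in $(u,w)$. Let $p$ be a two-level distribution with finite $F$ and $\langle D^2\rangle$. Integrating by parts and completing the squares gives

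$$\langle U\rangle_p=G_s[p]+\nu\langle(u-u_p)^2\rangle_p+s(1-s)\nu\langle(w_a-p_a'/p_a)^2\rangle_p,\tag{D2}$$

$$u_p:=-\frac{p_+-p_--DP-(1-2s)\nu P'}{2\nu P}.$$

This identity holds for all $C^1$ functions $u$ and $w_a$ with bounded derivatives.

### 1. A norm inequality

Let $0<s<1$ and $q=1/(1-s)$, and let $\phi'=u$. Suppose that $u$ and $w_a$ are smooth and that $U_a(D)\le\ell$ for all $a$ and $D$. We claim that $\hat X_t=e^{\phi}\hat\rho_t^{(s)}$ obeys

$$\|\hat X_\tau\|_q\le e^{\ell\tau}\|\hat X_0\|_q,\qquad\|\hat X\|_q^q:=\int dD\,\mathrm{Tr}\,\hat X^q.\tag{D3}$$

By the splitting of App. A.1 and Fatou's lemma, it suffices to treat the two steps separately.

*Feedback step.* Let $\varrho_i$ now denote the eigenvalues of $\hat X(D)$. The weighted arithmetic–geometric mean inequality and Eq. (B1) give

$$\frac1q\partial_t\mathrm{Tr}\,\hat X^q=\sum_{k,i,j}|L_{k,ij}|^2\big(e^{-s\sigma_k}\varrho_j\varrho_i^{\,q-1}-\varrho_j^{\,q}\big)\le s\sum_{k,i,j}|L_{k,ij}|^2\big(e^{-\sigma_k}\varrho_i^{\,q}-\varrho_j^{\,q}\big)=0.$$

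*Measurement step.* Introduce the drifts

$$f_a^{(1)}=f_a+2\nu u+2s\nu w_a,\qquad f_a^{(2)}=-f_a-2\nu u+2(1-s)\nu w_a.$$

They satisfy $(1-s)f_a^{(1)}-sf_a^{(2)}=f_a+2\nu u$. Substitution into Eq. (A2), with $f_a'=-1$, yields

$$e^{\phi(D_t)-\phi(D_0)}Z[f_a]=e^{\int U_adt}\,Z[f_a^{(1)}]^{1-s}\,\bar Z[f_a^{(2)}]^{s}.$$

We can therefore write $e^{\phi(D_t)-\phi(D_0)}\hat Z=e^{\ell t}\hat B_1^2\hat B_2^2$, where the positive diagonal operators $\hat B_{1,2}$ have entries

$$(B_1)_a^{2q}\le Z[f_a^{(1)}],\qquad(B_2)_a^{2/s}=\bar Z[f_a^{(2)}].$$

We now use the Lieb–Thirring trace inequality [20]: $\mathrm{Tr}(\hat B\hat X\hat B)^n\le\mathrm{Tr}\{\hat B^{2n}\hat X^n\}$ for positive matrices and real $n\ge1$. Applying it after Young's trace inequality gives, for $\hat X,\hat Y\ge0$,

$$\mathrm{Tr}\{(\hat B_2\hat Y\hat B_2)(\hat B_1\hat X\hat B_1)\}\le(1-s)\,\mathrm{Tr}\{\hat B_1^{2q}\hat X^q\}+s\,\mathrm{Tr}\{\hat B_2^{2/s}\hat Y^{1/s}\}.$$

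Insert this into Eq. (A3), with $\hat X=\hat X_0(D_0)$ and $\hat Y=\hat Y(D_t)$. Average the first term at fixed $D_0$ and the second at fixed $D_t$. The result is

$$\int dD\,\mathrm{Tr}\{\hat Y\hat X_t\}\le e^{\ell t}\big[(1-s)\|\hat X_0\|_q^q+s\|\hat Y\|_{1/s}^{1/s}\big].$$

Normalizing $\hat X_0$ and maximizing over normalized $\hat Y$ proves Eq. (D3). Hölder's inequality then gives

$$\langle e^{-s\sigma_{\rm e}}\rangle\le\Big(d\int dD\,e^{-\phi/s}\Big)^s\,\|e^\phi\hat\rho_0\|_q\;e^{\ell\tau}.\tag{D4}$$

### 2. Upper bound

Let $\ell>\sup_pG_s[p]$. We find suitable functions $u$ and $w$ by a minimax argument of Fan's type [21]. Fix $0<\beta<\min(2\alpha,1/\nu)$, and consider the convex set of choices $u\in\beta D+C_c^\infty$ and $w_\pm\in C_c^\infty$.

For each choice, $U_\pm$ is continuous and tends quadratically to $-\infty$. The set of probability measures with $\langle U\rangle_p\ge\ell$ is therefore weakly compact, and its members have finite second moments. By Eqs. (A4) and (D2), the infimum of $\langle U\rangle_p$ over all choices is $G_s[p]$ if $F[p]$ is finite, and $-\infty$ otherwise. These compact sets thus have empty intersection. So do finitely many of them, belonging to $U^1,\dots,U^n$.

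Consequently, the convex set of vectors $(\langle U^i\rangle_p)_{i\le n}$, taken over measures with finite second moment, misses the orthant $[\ell,\infty)^n$. A separating hyperplane provides probabilities $\theta_i$ such that $\sum_i\theta_i\langle U^i\rangle_p\le\ell$ for all such $p$, including point masses. By convexity, the $\theta$-average of the $n$ choices satisfies $U_\pm(D)\le\ell$ everywhere.

For intermediate eigenvalues, set $w_a=\frac{1+a}2w_++\frac{1-a}2w_-$. Convexity again gives $U_a\le\ell$. Since $\phi=\beta D^2/2+O(1)$, the prefactor in Eq. (D4) is finite. This proves the upper bound in Eq. (16), in the finite-time form used in Eq. (20).

### 3. Lower bound

Let $s$ be any real number, and use the protocol (C1). By Girsanov's theorem, the relative entropy per unit time of the auxiliary process with respect to the actual one is $\sum_a\int dD\,(aj-\mathcal J_a)^2/4\nu p_a$. A change of measure and Jensen's inequality, as in large-deviation lower bounds [22], give

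$$\frac1\tau\ln\langle e^{-s\sigma_{\rm e}}\rangle\ge\sum_a\int dD\left[s\,aj\,\frac{p_a'}{p_a}-\frac{(aj-\mathcal J_a)^2}{4\nu p_a}\right]-O(1/\kappa_0).\tag{D5}$$

Choose $aj=\mathcal J_a+2\nu(sp_a'+u_pp_a)$. The definition of $u_p$ makes the two equations for $a=\pm1$ consistent. Using $\sum_a\int dD\,\mathcal J_ap_a'/p_a=1-\nu F$, the sum in Eq. (D5) becomes

$$s-s(1-s)\nu F-\nu\langle u_p^2\rangle=G_s[p].$$

This $j$ is not compactly supported. However, $j/p_a$ grows at most linearly, so a smooth cutoff changes the sum by an arbitrarily small amount. Hence $\Lambda(s)\ge G_s[p]$ for every regular $p$.

To remove the regularity assumption, put $\psi_a=\sqrt{p_a}$. Then $F=4\sum_a\int dD\,(\psi_a')^2$, and

$$-2\nu u_p\sqrt P=\sum_a\frac{\psi_a}{\sqrt P}\big[f_a\psi_a-2(1-2s)\nu\psi_a'\big].$$

The square bracket vanishes almost everywhere on the set where $P=0$. By dominated convergence, $G_s$ is therefore continuous in the norm $\|\psi\|_{H^1}+\|D\psi\|_{L^2}$. Nonnegative functions in $C_c^\infty$, plus a small Gaussian, are dense among nonnegative $\psi$ and give regular $p$. This completes the proof of Eq. (16).

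For $s\notin[0,1]$, the coefficient of $F$ in $G_s$ is positive. Rapid oscillations of $\vartheta$ at fixed $P$ make $F$ arbitrarily large while the last term of Eq. (17) stays bounded. Thus $\Lambda(s)=\infty$.

### 4. Equation (18) and the limit $s\to0$

For $0<z<1$, choose

$$u=\frac{zD}\nu,\qquad w_a=-\frac1\nu\sqrt{\frac{z(1-z)}{s(1-s)}}\left[D-\frac a{2(1-z)}\right].$$

All dependence on $D$ cancels in Eq. (D1). With $\zeta^2=z/(1-z)$ and $r=1/4\nu$, we obtain

$$U_\pm=(1-z)\big(\sqrt s-\zeta\sqrt{1-s}\big)^2+r\zeta^2.$$

At $\zeta=\sqrt{s(1-s)}/(1-s+r)$, this is at most $sr/(1-s+r)$. Equation (D2) then gives Eq. (18).

Jensen's inequality gives $\Lambda(s)\ge sC>0$. For the reverse inequality as $s\to0$, choose $p^s$ with $G_s[p^s]\ge\max\{0,\Lambda(s)-s^2\}$. Then $F[p^s]$ is bounded, and the integral in Eq. (17) is at most $s$. These two facts bound $\langle D^2\rangle$ and show that every weak limit point obeys Eq. (9). Lower semicontinuity yields $\limsup_{s\to0^+}\Lambda(s)/s\le1-\nu F_*=C$.

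### 5. Derivation of Eq. (19)

The function $\mathrm W_\mu(y)$ is the solution of $-\partial_y^2\mathrm W+(y^2/4-1/2)\mathrm W=\mu\mathrm W$ that decays at $+\infty$. Thus $\mu$ is the lowest Dirichlet eigenvalue on $(-1/\sqrt\nu,\infty)$. Comparison with the full line and the half line gives $0<\mu<1$, and $\mathrm W_\mu$ is positive on this interval. We also use the following standard facts [23]:

- $\mathrm W_{\mu-1}(y)>0$ for all real $y$.
- $\partial_y(e^{-y^2/4}\mathrm W_{\mu-1})=-e^{-y^2/4}\mathrm W_\mu$.
- $\mathrm W_\mu/\mathrm W_{\mu-1}=y+O(1/y)$ as $y\to\infty$.

Set $y=(|D|-1)/\sqrt\nu$ and $h(D)=e^{-y^2/4}\mathrm W_{\mu-1}(y)$. Then $h'(0)=0$, so $h$ is $C^2$, and

$$\nu h''+(D-\mathrm{sgn}\,D)h'=-\mu h.$$

The function $u=-h'/h$ has the sign of $D$. It satisfies $\nu u'=\mu+\nu u^2-(D-\mathrm{sgn}\,D)u$, so $u'$ is bounded. With $w=0$, Eq. (D1) becomes

$$U_a=1-\mu-(\mathrm{sgn}\,D-a)u+(1-s)(2\nu u'-1).\tag{D6}$$

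Equations (16) and (D2) now give $\Lambda(s)\le1-\mu+O(1-s)$ for $s<1$. For a fixed protocol, the growth rate in Eq. (15) is convex in $s$. It is finite for all $s$ because the jump rates and the $\sigma_k$ are bounded, and so it is continuous. Hence $\Lambda(1)\le1-\mu$.

Conversely, take $P\propto\mathrm W_{\mu-1}(y)^2$ and $\sin\vartheta=\mathrm{sgn}\,D$. At $s=1$ the terms containing $F$ and $w$ are absent, and direct substitution gives $u_p=u$. Equations (D2) and (D6) then yield $G_1[p]=1-\mu$. Replacing $\mathrm{sgn}\,D$ by $\tanh(D/\delta)$ makes $F$ finite and recovers this value as $\delta\to0$. Appendix D.3 therefore gives $\Lambda(1)\ge1-\mu$, which proves Eq. (19).
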